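\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The A-ideals of a small knot]{The noncommutative A-ideals of a small knot determine its colored Kauffman brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelca and Sain conjectured that the noncommutative A-ideal of a knot determines its colored Kauffman brackets, and they proved this for the figure-eight knot. We consider the A-ideal for all complex values of the parameter, as it was first defined. In this form we prove the conjecture for every small knot, and for every knot whose meridian has only finitely many traces in the irreducible $SL(2,\C)$-representations of the $0$-surgery. With the parameter a variable, we prove it for all two-bridge knots.
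\end{abstract}

\maketitle

\section{Introduction}

The noncommutative A-ideal of Frohman, Gelca, and LoFaro \cite{FGL} is a left ideal in the quantum plane that deforms the A-polynomial \cite{CCGLS}. It records the relations satisfied by the skeins of the boundary torus in the skein module of a knot complement, and each of its elements yields a recursion for the colored Kauffman brackets. Gelca and Sain \cite{GS2} computed it for the figure-eight knot. They deduced that every knot with this A-ideal has the colored Kauffman brackets of the figure-eight knot, and they conjectured the corresponding statement for all knots.

The ideal depends on a parameter $t$, for which there are two conventions. In \cite{FGL} it is a nonzero complex number, so that a knot has one ideal for each $t$. In \cite{GS2} it is a variable, which amounts to keeping a single transcendental value. Agreement of the ideals for all complex $t$ is therefore the stronger hypothesis. We prove three results. Each puts a condition on one knot $K$ only. The second knot is arbitrary, and it is enough that its A-ideal contain that of $K$.

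First, in the convention of \cite{FGL}, the conjecture holds for every {\em small} knot, that is, every knot whose complement contains no closed essential surface. These include all two-bridge knots, all torus knots, and all Montesinos knots with three rational tangles \cite{Oe}. Only the ideals at $t=e^{\pi i/p}$, for infinitely many primes $p$, are needed.

Second, the same is true for every knot that satisfies the following condition.
\begin{itemize}
\item[(Z)] The trace of the meridian takes only finitely many values on the irreducible $SL(2,\C)$-representations of the knot group that send the longitude to the identity.
\end{itemize}
This says that the factor $l-1$ of the A-polynomial comes from the abelian representations alone. It allows closed essential surfaces, and character varieties of any dimension.

Third, in the convention of \cite{GS2}, the conjecture holds whenever the skein module of the complement is finitely generated over the polynomials in the meridian. By a theorem of L\^e \cite{Le1} this covers all two-bridge knots, so the theorem of Gelca and Sain is a special case. We do not settle the conjecture for all knots. What remains is described at the end of the paper.

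As far as we know, the conjecture had been verified for the unknot and the trefoil \cite{Ge}, the $(2,2p+1)$-torus knots \cite{GS1}, and the figure-eight knot, each time by producing explicit elements of the ideal. Gelca \cite{Ge} showed that a nonzero A-ideal and finitely many brackets determine the remaining brackets, and the ideal is now known to be nonzero for every knot \cite{BD,JR}. Garoufalidis \cite{Ga} showed that one initial condition suffices when the recursion gives differential equations of order one for the loop expansion. Our second result is a counterpart of his at roots of unity, with a hypothesis on the character variety in place of one on the recursion. The use of roots of unity to pass between characters and skein modules of small manifolds is inspired by \cite{DKS}, and Nakayama's lemma was applied to localized skein modules in \cite{LT}.

Section 2 fixes the notation and reduces the problem to a statement about a sum of two ideals. Section 3 shows that tensoring with the skein module of the solid torus preserves certain inclusions, and Section 4 identifies this tensor product with Dehn filling. Section 5 collects what we need at roots of unity. Sections 6 and 7 construct elements of the peripheral ideal, for small knots and under condition (Z) respectively. The main theorems are stated and proved in Section 8.

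\section{Some facts about skein modules and the A-ideal}

Let $R$ be a commutative ring with a distinguished unit $t$. We write $K_R(M)$ for the Kauffman bracket skein module of an oriented 3-manifold $M$ over $R$. It commutes with extension of scalars, it is free if $M$ is a handlebody, and $K_R(S^3)$ is free on the empty link $\emptyset$ (see \cite{Pr}). When $R=\C$ and $t=\zeta$ we use the subscript $\zeta$. From now on $M$ is the complement of an open regular neighborhood of a knot $K\subset S^3$.

Let $T_n$ and $S_n$ be the Chebyshev polynomials, both satisfying $P_{n+1}=zP_n-P_{n-1}$, with $T_0=2$, $S_0=1$, and $T_1=S_1=z$. By \cite{FG}, the algebra $\A_R=K_R(\T^2\times I)$ is spanned by $1$ and skeins $(a,b)_T=(-a,-b)_T$ which obey the product-to-sum formula
\[
(a,b)_T\,(c,d)_T=t^{ad-bc}(a+c,b+d)_T+t^{bc-ad}(a-c,b-d)_T .
\]
Let ${\mathcal T}$ be the ring of Laurent polynomials in $l$ and $m$ with $lm=t^2ml$. The map $(a,b)_T\mapsto t^{-ab}(l^am^b+l^{-a}m^{-b})$ identifies $\A_R$ with the subring fixed by the automorphism $\theta$ that inverts $l$ and $m$. We denote the meridian and the longitude by
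\[
x=(0,1)_T=m+m^{-1},\qquad y=(1,0)_T=l+l^{-1}.
\]
The algebra $\A_R$ is generated by $x$, $y$, and $(1,1)_T$ \cite{BP}. Since
\[
tyx-t^{-1}xy=(t^2-t^{-2})(1,1)_T,
\]
it is generated by $x$ and $y$ whenever $t^4-1$ is a unit.

The module $K_R(M)$ is a left $\A_R$-module, and the {\em peripheral ideal} is the left ideal $I_R(K)=\{a\in\A_R:\ a\emptyset=0\}$. The {\em noncommutative A-ideal} consists of the elements of ${\mathcal T}I_R(K)$ that are polynomials in $l$ and $m$.

\begin{lemma}\label{ideals}
Over a field of characteristic zero, if the A-ideal of $K'$ contains that of $K$, then $I(K)\subset I(K')$.
\end{lemma}

\begin{proof}
Monomials are units of ${\mathcal T}$, so the A-ideal generates ${\mathcal T}I(K)$ as a left ideal. Hence every $a\in I(K)$ has the form $\sum b_ia_i$ with $b_i\in{\mathcal T}$ and $a_i\in I(K')$. Then $a=\sum\frac12(b_i+\theta b_i)a_i\in I(K')$.
\end{proof}

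The skein module of the neighborhood of $K$ is $V_R=R[z]$, where $z$ is the core with the zero framing. It is a right $\A_R$-module with basis $e_n=S_{n-1}(z)$, $n\geq1$. With $e_0=0$ and $x_n=-t^{2n}-t^{-2n}$, we have
\begin{equation}\label{action}
e_nx=x_ne_n,\qquad e_ny=e_{n+1}+e_{n-1}.
\end{equation}
The empty link $e_1$ generates $V_R$. Thus $V_R=\A_R/J_R$, where $J_R=\{a:\ e_1a=0\}$ is a right ideal that contains $x-x_1$ and does not depend on the knot.

Taking the Kauffman bracket in $S^3$ gives a pairing of $V_R$ with $K_R(M)$ such that $\langle va,s\rangle=\langle v,as\rangle$. The $n$th colored Kauffman bracket is $\kappa_n(K)=\langle e_{n+1},\emptyset\rangle$. It is the value at $t$ of a Laurent polynomial with integer coefficients.

\begin{lemma}\label{criterion}
Suppose that $\A_R=J_R+I_R(K)+R\cdot1$. If $I_R(K)\subset I_R(K')$, then $\kappa_n(K)=\kappa_n(K')$ in $R$ for all $n$.
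\end{lemma}

\begin{proof}
For either knot, the functional $a\mapsto\langle e_1,a\emptyset\rangle$ vanishes on $J_R+I_R(K)$ and sends $1$ to $1$. So the two functionals coincide. Evaluate them on $S_n(y)$.
\end{proof}

\section{The skein module of the solid torus as a direct summand}

In this section and the next we work over a field $F$ of characteristic zero in which $t$ is not a root of unity, and we drop the subscript $F$ from $\A$, $V$, and $J$. The numbers $x_n$, $n\geq0$, are then distinct.

\begin{lemma}\label{summand}
The right module $\A/(x-x_1)\A$ is the direct sum of two simple modules, one of which is isomorphic to $V$. On each of them $x$ has infinitely many eigenvalues.
\end{lemma}

\begin{proof}
Let $W$ be the right ${\mathcal T}$-module with basis $w_n$, $n\in\Z$, where $w_nl=w_{n+1}$ and $w_nm=-t^{2n}w_n$. Since $w_1x=x_1w_1$, sending $1$ to $w_1$ defines a map of right $\A$-modules $\A/(x-x_1)\A\to W$. We have $(0,b)_T=T_b(x)$ and
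\[
x\,(a,b)_T=t^{-a}(a,b+1)_T+t^a(a,b-1)_T .
\]
So the source is spanned by $1$, $(a,0)_T$, and $(a,1)_T$, with $a\geq1$. Their images are
\[
w_1,\qquad w_{1+a}+w_{1-a},\qquad -t^a(t^2w_{1+a}+t^{-2}w_{1-a}),
\]
and these form a basis of $W$. The map is therefore an isomorphism.

Write $W=W^-\oplus W^+$, where $W^\pm$ is spanned by the vectors $w_n\pm w_{-n}$. Both summands are stable under $x$ and $y$, hence under $\A$. By \eqref{action}, the map $e_n\mapsto w_n-w_{-n}$ is an isomorphism $V\to W^-$. On each summand $x$ is diagonal with distinct eigenvalues, so a nonzero submodule contains one of the basis vectors. Applying $y$, we see that it contains the neighboring ones as well. Thus both summands are simple.
\end{proof}

\begin{prop}\label{pure}
Let $P\subset N$ be left $\A$-modules such that $x$ has only finitely many eigenvalues on $N/P$. Then $P\cap JN=JP$.
\end{prop}

\begin{proof}
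The map $(a,b)_T\mapsto(a,-b)_T$ is an antiautomorphism of $\A$ that fixes $x$. By Lemma \ref{summand}, the left module $\A/\A(x-x_1)$ is therefore a sum of two simple modules, on each of which $x$ has infinitely many eigenvalues. A nonzero vector of $N/P$ killed by $x-x_1$ would generate a nonzero quotient of this module, contrary to the hypothesis.

Hence $x-x_1$ is injective on $N/P$. It follows that
\[
P/(x-x_1)P\longrightarrow N/(x-x_1)N
\]
is injective. This map is obtained by tensoring $P\subset N$ with $\A/(x-x_1)\A$, which has $V=\A/J$ as a direct summand. So $P/JP\to N/JN$ is injective too.
\end{proof}

\section{Skein computations near the boundary torus}

We now show that $V\otimes_\A K_F(M)$ is the skein module of $S^3$. For Heegaard splittings, a gluing formula of this kind was proved in \cite{GJS}. For a torus there is a short direct argument.

Choose points $z_1,z_2$ in $\T^2={\mathbb R}^2/\Z^2$ with $z_1-z_2=(\epsilon,\epsilon)$, where $\epsilon$ is small. A constant vector field perpendicular to $(1,1)$ frames these points and all braids based at them. Let ${\mathcal B}$ be the skein algebra of framed tangles in $\T^2\times I$ whose endpoints are $z_1,z_2$ on each of the two boundary tori.

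\begin{lemma}\label{cut}
The identity of ${\mathcal B}$ is a linear combination of tangles each of which is disjoint from some level torus.
\end{lemma}

\begin{proof}
Such tangles span a two-sided ideal, and we must show that the quotient by this ideal is zero. In the quotient, the skein relation makes the two half twists that exchange $z_1$ and $z_2$ equal to $t$ and $t^{-1}$.

Let $X$ and $Y$ be the braids in which $z_2$ is fixed while $z_1$ goes once around the torus, horizontally and vertically respectively. Their commutator takes $z_1$ once around $z_2$, so it is conjugate to a full twist. Thus $XY=t^{\pm2}YX$ in the quotient.

Let $X'$ be the braid in which $z_1$ is fixed while $z_2$ goes once around horizontally. Then $X'=\sigma X\sigma$ for one of the half twists $\sigma$, by the usual relation in the braid group of an annulus. The braid $XX'$ is traced by a loop of translations of the torus, so it commutes with all braids. In the quotient it is a nonzero multiple of $X^2$. Hence $YX^2=X^2Y=t^{\pm4}YX^2$. Since braids are invertible and $t^4\neq1$, the quotient is zero.
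\end{proof}

\begin{prop}\label{filling}
For every knot, $K_F(M)=JK_F(M)+F\emptyset$.
\end{prop}

\begin{proof}
The kernel of $K_F(M)\to K_F(S^3)=F\emptyset$ is spanned by the differences $L-L'$, where $L'$ is obtained by sliding a strand of $L$ over a meridian disk of $K$ \cite{Pr}. Pull the strand along the band of the slide. We may then assume that $L$ and $L'$ coincide with one tangle $s$ outside a collar of $\partial M$, and that they meet the collar in arcs $\alpha$ and $\alpha'$ with endpoints $z_1,z_2$. These framed arcs are isotopic in the union of the collar with the neighborhood of $K$.

Insert the identity of ${\mathcal B}$ between $s$ and the collar. By Lemma \ref{cut} it equals $\sum b_i\circ c_i$, where $c_i$ has endpoints only on the side of $s$, and $b_i$ only on the side of the collar. Then
\[
L-L'=\sum_i\big((\alpha-\alpha')\circ b_i\big)\,(c_i\circ s).
\]
Here $c_i\circ s\in K_F(M)$. The element $(\alpha-\alpha')\circ b_i$ belongs to $\A$ and vanishes in the solid torus, so it lies in $J$.
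\end{proof}

\section{The skein module of the knot complement at roots of unity}

Fix a positive even integer $D$, and let $\RR$ be the skein module of $M$ over $\Z[1/D]$ with $t=-1$. It is a commutative ring under disjoint union. By \cite{Bu,PS}, $\RR\otimes\C$ is the ring of conjugation invariant functions on the scheme $\Hom(\pi_1(M),SL(2,\C))$, a knot $\gamma$ corresponding to $-\operatorname{tr}\rho(\gamma)$. Modulo nilpotents it is the ring of regular functions on the character variety $X(M)$.

Let $p$ be a prime that does not divide $D$, and let $\zeta$ be a primitive $2p$th root of unity. Put $\OO=\Z[1/D][\zeta]$, with $t=\zeta$. In every coefficient ring we write $h=t+1$. Then $\OO/h\OO={\mathbb F}_p$, the $h$-adic completion of $\OO$ is the local domain $\Z_p[\zeta]$, and
\[
K_\OO(M)/hK_\OO(M)=\RR/p\RR .
\]
The next lemma is an integral form of known results.

\begin{lemma}\label{frobenius}
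The ring $\RR$ is finitely generated. There is a ring homomorphism $\Fr$ from $\RR$ to the endomorphisms of the $\A_\OO$-module $K_\OO(M)$ such that $\Fr(x)$ and $\Fr(y)$ are the actions of $T_p(x)$ and $T_p(y)$. It makes $K_\OO(M)$ a finitely generated module over $\RR\otimes\OO$.
\end{lemma}

\begin{proof}
For disjoint links $L$ and $L'$, let $T_p(L)\cup L'$ be the skein obtained by applying $T_p$ to every component of $L$. Bonahon and Wong \cite{BW} (see \cite{Le2} for arbitrary 3-manifolds) proved two properties of this skein over $\C$ at $t=\zeta$. It does not change when a strand of $L$ passes through $L$ or $L'$. As a function of $L$, it satisfies the skein relations with $t=-1$.

Each instance of these identities holds already in a handlebody that contains the links and the ball involved. The skein module of that handlebody over $\OO$ is free, so it embeds in the one over $\C$. The identities thus hold over $\OO$, and we can set $\Fr(L)L'=T_p(L)\cup L'$. This commutes with $\A_\OO$, because $L$ can be pushed off a collar of $\partial M$.

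The manifold $M$ is obtained by attaching 2-handles to $\Sigma\times I$, where $\Sigma$ is a disk with at least two holes. By \cite{AF}, there are simple closed curves $\gamma_1,\dots,\gamma_k$ on $\Sigma$ such that the ordered monomials $\gamma_1^{n_1}\cdots\gamma_k^{n_k}$ span the skein algebra of $\Sigma$ over $\Z[\frac12][t^{\pm1}]$. In particular the $\gamma_i$ generate $\RR$ over $\Z[1/D]$. Since $T_p$ is monic of degree $p$, the monomials with all $n_i<p$ generate $K_\OO(M)$ over $\RR\otimes\OO$.
\end{proof}

\section{The peripheral ideal of a small knot}

Smallness enters only through the following standard consequence of Culler--Shalen theory.

\begin{lemma}\label{finite}
If $K$ is small, then $D$ can be chosen so that $\RR$ is a finitely generated module over $\Z[1/D][x]$.
\end{lemma}

\begin{proof}
This is clear for the unknot, so let $K$ be nontrivial. Suppose that $x$ is finite at an ideal point of some curve in $X(M)$. Then $M$ contains an essential surface that is closed or has meridional boundary (\cite{CS}, \cite[Proposition 1.3.9]{CGLS}). The meridional filling is $S^3$, so in the second case \cite[Theorem 2.0.3]{CGLS} also provides a closed essential surface. Both cases are excluded, so $x$ has a pole at every ideal point of every curve.

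In particular no level set of $x$ contains a curve, and so $\dim X(M)\leq1$. It follows that $x:X(M)\to\C$ is a finite map. Hence $\RR\otimes\C$ is integral over $\C[x]$, and $\RR\otimes\Q$ is integral over $\Q[x]$. After $D$ is replaced by a suitable multiple, each of the finitely many generators of $\RR$ satisfies a monic equation over $\Z[1/D][x]$.
\end{proof}

We do not know whether the skein module is finitely generated over the meridian for generic $t$. At roots of unity it is, but there Section 3 does not apply. We therefore apply Section 3 to a completion, and then specialize $p$-adically.

\begin{prop}\label{small}
Let $K$ be small. For all but finitely many primes $p$, and every primitive $2p$th root of unity $\zeta$,
\[
\A_\zeta=J_\zeta+I_\zeta(K)+\C\cdot1 .
\]
\end{prop}

\begin{proof}
Choose $D$ as in Lemma \ref{finite}. Put $R=\Z[1/D][t^{\pm1}]$, $S=K_R(M)$, and $P=\A_R\emptyset\subset S$.

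(1) Let $\mm$ be the ideal $(h,x-x_1)$ of $R[x]$. Put $\Lambda=\Z[1/D][[h]]$, so that the $\mm$-adic completion of $R[x]$ is the Noetherian ring $B=\Lambda[[x-x_1]]$. Let $\widehat S=\varprojlim S/\mm^jS$. The quotient $S/\mm S=\RR/(x+2)\RR$ is finitely generated over $\Z[1/D]$. By successive approximation, $\widehat S$ is generated over $B$ by the images of finitely many elements $s_1,\dots,s_r$ of $S$.

The algebra $\A_R$ is commutative modulo $h$, so $a\mm\subset\mm\A_R$ for all $a\in\A_R$. Every $\mm^jS$ is therefore an $\A_R$-submodule, and $\A_R$ acts on $\widehat S$ by continuous $\Lambda$-linear maps. The element $x\in\A_R$ acts as $x\in B$ does. The closure $\widehat P$ of the image of $P$ is stable under both $\A_R$ and $B$. It is finitely generated over $B$, since $B$ is Noetherian.

(2) Let $F$ be the field of fractions of $\Lambda$, and consider the $\A_F$-modules
\[
Q=\widehat P\otimes_\Lambda F\ \subset\ N=\widehat S\otimes_\Lambda F .
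\]
Since $B=\Lambda+(x-x_1)B$, we have $N=(x-x_1)N+\sum Fs_i$. Proposition \ref{filling}, transported by the $\A_F$-linear map $K_F(M)\to N$, gives $s_i\in J_FN+F\emptyset$. Hence $N=J_FN+F\emptyset$.

The quotient $N/Q$ is a Noetherian module over the commutative ring $B\otimes_\Lambda F$. The eigenspaces of $x$ are submodules whose sum is direct, so only finitely many are nonzero. Proposition \ref{pure} now gives
\[
Q=(Q\cap J_FN)+F\emptyset=J_FQ+F\emptyset .
\]
As $J_F=J_R\otimes_RF$, the $\Lambda$-module $\widehat P/(J_R\widehat P+\Lambda\emptyset)$ is a torsion module. It is finitely generated, being a quotient of $\widehat P/(x-x_1)\widehat P$. So there is a nonzero $g\in\Lambda$ with
\begin{equation}\label{g}
g\widehat P\subset J_R\widehat P+\Lambda\emptyset .
\end{equation}
Let $ch^k$ be the lowest term of $g$. We assume from now on that $p$ divides neither $D$ nor the numerator of $c$. The map $\Lambda\to\Z_p[\zeta]$ given by $t\mapsto\zeta$ sends $g$ to $(1+\zeta)^k$ times a unit, which is not zero.

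(3) Put $S_\OO=K_\OO(M)$ and $P_\OO=\A_\OO\emptyset$. By Lemmas \ref{frobenius} and \ref{finite}, $S_\OO$ is finitely generated over $\OO[T_p(x)]$, hence over $\OO[x]$. So $P_\OO$ is also finitely generated over $\OO[x]$, and
\[
C=P_\OO/(J_RP_\OO+\OO\emptyset)
\]
is finitely generated over $\OO$. We claim that $C$ is a torsion module. It suffices to show that every $\OO$-linear map $f:P_\OO\to\OO$ that factors through $C$ is zero.

Such an $f$ vanishes on $(x-x_1)P_\OO$, so $f(\mm^jP_\OO)\subset h^j\OO$. By the Artin--Rees lemma there is $j_0$ such that
\[
P_\OO\cap\mm^{j+j_0}S_\OO\subset\mm^jP_\OO\qquad\text{for all }j .
\]
The composition of $f$ with the surjection $P\to P_\OO$ therefore sends $P\cap\mm^{j+j_0}S$ into $h^j\OO$. It extends to a continuous $\Lambda$-linear map $\widehat f:\widehat P\to\Z_p[\zeta]$. This map vanishes on $\emptyset$ and, by continuity, on $J_R\widehat P$. By \eqref{g} it is killed by the image of $g$. Hence $\widehat f=0$, and so $f=0$.

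The claim means that every element of $\A_\OO$ has a nonzero scalar multiple in $J_\OO+I_\OO(K)+\OO\cdot1$. Extending scalars to $\C$ completes the proof.
\end{proof}

\section{The peripheral ideal along the abelian characters}

We turn to condition (Z). It holds for many knots that are not small, for instance for all connected sums of positive torus knots $T(a_i,b_i)$. Indeed, suppose that the meridian has eigenvalue $\mu$, where $\mu^2$ is neither $1$ nor a root of the Alexander polynomial. An irreducible representation is then irreducible on a nonempty set of summands and abelian on the others. The longitude has an eigenvalue $\pm\mu^{\sum a_ib_i}$, the sum running over that set, and this equals $1$ for only finitely many $\mu$.

In this section $D=2$. Restriction to abelian representations defines a ring homomorphism $\RR\to\Z[\frac12][x]$ that fixes $x$ and sends $y$ to $-2$. Let $\fa$ be its kernel.

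\begin{lemma}\label{u}
If $K$ satisfies {\rm(Z)}, there is a polynomial $u\in\Z[x,y]$ such that $u(x,-2)\neq0$ and $u\fa=0$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_1(M)$. The abelian representations form a closed subscheme of $\Hom(\pi,SL(2,\C))$ isomorphic to $SL(2,\C)$. Its ideal ${\mathfrak b}$ contains $\fa\otimes\C$. The support of the module ${\mathfrak b}$ is closed and conjugation invariant. Let $Y$ be its image in $X(M)$.

Let $\rho$ be a diagonal representation whose meridian has eigenvalue $\mu$, where $\mu^2$ is neither $1$ nor a root of the Alexander polynomial. Then $H^1(\pi;\C_{\mu^{\pm2}})=0$, so the tangent space $Z^1(\pi;\C\oplus\C_{\mu^2}\oplus\C_{\mu^{-2}})$ at $\rho$ has dimension $3$. Near $\rho$ the representation scheme therefore coincides with its smooth 3-dimensional abelian subscheme, and $\rho$ is not in the support of ${\mathfrak b}$. The orbit of $\rho$ is the only closed orbit with its character, so this character is not in $Y$. Thus $Y$ contains only finitely many reducible characters.

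If $y=-2$ and $x\neq\pm2$ at a representation, then the longitude is sent to the identity. By (Z), the image of $Y$ in the $(x,y)$-plane meets the line $y=-2$ in a finite set. This image is constructible, and it has dimension at most one because the image of $X(M)$ does (\cite{CCGLS}, \cite[Lemma 2.1]{DG}). So some complex polynomial vanishes on it without vanishing on the whole line. A power of this polynomial annihilates ${\mathfrak b}$, and hence $\fa\otimes\C$.

The annihilator of $\fa\otimes\C$ in $\C[x,y]$ is spanned by polynomials with rational coefficients, so one of those is not divisible by $y+2$. Since $\fa$ is a finitely generated ideal, a suitable integer multiple of it annihilates $\fa$.
\end{proof}

\begin{prop}\label{rankone}
Let $u$ be as in Lemma \ref{u}, and let $p$ be an odd prime such that $u(x,-2)\not\equiv0\pmod p$. Put $U=u(T_p(x),T_p(y))\in\A_\OO$. For every $a\in\A_\OO$ there are $j\geq0$ and polynomials $g\neq0$ and $r$ in $\OO[x]$ such that
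\[
U^j\big(g(x)a-r(x)\big)\in I_\OO(K).
\]
\end{prop}

\begin{proof}
The element $U$ is central and acts on $K_\OO(M)$ as $\Fr(u)$. On the localization $S'=K_\OO(M)[U^{-1}]$ the operators in $\Fr(\fa)$ vanish. Since $y+2\in\fa$, the element $U$ acts on $S'$ as the polynomial $u(T_p(x),-2)$, which is not divisible by $h$.

Let $E$ be the localization of $\OO[x]$ at the prime ideal $h\OO[x]$, and let $S''=S'\otimes_{\OO[x]}E$. We have $\RR=\Z[\frac12][x]+\fa$, so Lemma \ref{frobenius} shows that $S''$ is finitely generated over the local ring $E$.

Since $T_p(z)\equiv z^p\pmod p$, the element $U$ acts on $\RR/p\RR$ as multiplication by $u^p$. Thus $S''/hS''$ is obtained from $\RR/p\RR$ by inverting $u$ and the nonzero polynomials in $x$. Inverting $u$ kills $\fa$, so $S''/hS''$ is spanned by $\emptyset$ over ${\mathbb F}_p(x)$. By Nakayama's lemma $S''=E\emptyset$. Write $a\emptyset$ as a multiple of $\emptyset$ and clear denominators.
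\end{proof}

The factor $U^jg(x)$ may annihilate the sequence of colored brackets at $t=\zeta$. To cancel it we let the color vary continuously. The argument for the next lemma goes back to Rozansky \cite{Ro}, and a finer statement for even skeins is given by Garoufalidis and Wheeler \cite{GW}. We write $[n]=(t^{2n}-t^{-2n})/(t^2-t^{-2})$.

\begin{lemma}\label{lift}
For every knot there is a $\Z[t^{\pm1}]$-linear map
\[
\Phi:K_{\Z[t^{\pm1}]}(M)\to\Z[[h,\mu-1]]
\]
such that $\langle e_n,s\rangle=(-1)^{n-1}[n]\,\Phi(s)|_{\mu=t^{2n}}$ for all $n\geq1$. If $\tau$ denotes the substitution $\mu\mapsto t^2\mu$, then $\Psi=(\mu-\mu^{-1})\Phi$ satisfies
\begin{equation}\label{psi}
\Psi(xs)=-(\mu+\mu^{-1})\Psi(s),\qquad\Psi(ys)=-(\tau+\tau^{-1})\Psi(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a link in $M$. Color $K$ by the $n$-dimensional representation of quantum $sl_2$, and color $L$ by the 2-dimensional one. Present $K\cup L$ as a closed braid and leave an outermost strand, belonging to $K$, open. Up to a sign that does not depend on $n$, the number $(-1)^{n-1}\langle e_n,L\rangle/[n]$ is the $R$-matrix state sum of this tangle, corrected for framing, with the highest weight vector at both ends (see \cite{KM,Ro}).

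Index the weight vectors by $0,1,2,\dots$, starting from the highest. At a crossing, a strand of dimension $n'$ has its index lowered from $i$ to $i-k$, and a strand of dimension $n''$ has its index raised from $j$ to $j+k$. The weight of the crossing is
\[
t^{\pm(n'-1)(n''-1)}\,\frac{[i]!}{[k]!\,[i-k]!}\prod_{r=1}^k\big(t^{2(n''-j-r)}-t^{-2(n''-j-r)}\big)
\]
times a signed monomial in $t$, $t^{2n'}$, $t^{2n''}$ determined by the indices and the sign of the crossing. Closing the strands contributes further monomials. The factors $t^{\pm(n'-1)(n''-1)}$ and the framing corrections combine into a monomial in $t$ and $t^{2n}$, because $K$ has framing zero and crosses $L$ an even number of times. After $t^{2n}$ is replaced by $\mu$, the weight of each state is thus a Laurent polynomial in $t$ and $\mu$ that does not depend on $n$.

Now allow all nonnegative indices on $K$. Along $K$ the index starts at $0$. If it reaches a value $N$, then the weight of the state is divisible by $\prod_{r=1}^N(\mu t^{-2r}-\mu^{-1}t^{2r})$. This product lies in $(h,\mu-1)^N$, and it vanishes at $\mu=t^{2n}$ when $N\geq n$. So the sum over all states converges to a series $\Phi(L)$ with the required values.

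A series that vanishes at $\mu=t^{2n}$ for all $n\geq1$ is divisible by $\prod_{n=1}^N(\mu-t^{2n})$ for every $N$, so it is zero. Hence $\Phi$ is well defined on the skein module, and \eqref{psi} follows from \eqref{action}.
\end{proof}

\section{From the A-ideal to the Jones polynomial}

\begin{theorem}\label{main}
Let $K$ be a knot that is small or satisfies {\rm(Z)}. There is a number $p_0$, depending only on $K$, with the following property. Let $p>p_0$ be a prime, let $\zeta$ be a primitive $2p$th root of unity, and let $K'$ be any knot whose noncommutative A-ideal at $t=\zeta$ contains that of $K$. Then $\kappa_n(K')$ and $\kappa_n(K)$ have the same value at $\zeta$, for all $n$.

If the inclusion holds for infinitely many such $\zeta$, then $\kappa_n(K')=\kappa_n(K)$ as Laurent polynomials, for all $n$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since a nonzero Laurent polynomial has finitely many roots. By Lemma \ref{ideals} we have $I_\zeta(K)\subset I_\zeta(K')$. If $K$ is small, the conclusion follows from Proposition \ref{small} and Lemma \ref{criterion}.

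Suppose that $K$ satisfies (Z), and let $p$ be as in Proposition \ref{rankone}. Let ${\mathcal F}$ be the field of fractions of $\Z_p[\zeta][[\mu-1]]$. The algebra $\A_{\Q(\zeta)}$ acts on ${\mathcal F}$ through $l=-\tau$ and $m=-\mu$. Set $t=\zeta$ in Lemma \ref{lift}, for both knots, and use primes for the objects attached to $K'$. By \eqref{psi} we obtain $\A_{\Q(\zeta)}$-linear maps $\Psi$ and $\Psi'$ from the two skein modules over $\Q(\zeta)$ to ${\mathcal F}$. The series $\Phi(\emptyset)$ and $\Phi'(\emptyset)$ take the value $1$ at $\mu=\zeta^2$, so they are units of the local ring $\Z_p[\zeta][[\mu-1]]$. In particular $\psi=\Psi(\emptyset)$ and $\psi'=\Psi'(\emptyset)$ are not zero.

The elements found in Proposition \ref{rankone} annihilate the empty link in both complements over $\C$, hence also over $\Q(\zeta)$. So they annihilate $\psi$ and $\psi'$. Since $\tau^p=1$, the element $T_p(y)=l^p+l^{-p}$ acts on ${\mathcal F}$ as $-2$. Thus $U$ acts as multiplication by $u(-\mu^p-\mu^{-p},-2)\neq0$. We may cancel $U^j$ and divide by $g(x)$, which gives
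\[
\frac{a\psi}{\psi}=\frac{a\psi'}{\psi'}\qquad\text{for all }a\in\A_\OO .
\]
Apply this to $a=y$ and $a=yx$. We have
\begin{align*}
y\psi&=-\tau\psi-\tau^{-1}\psi,\\
yx\psi&=(\zeta^2\mu+\zeta^{-2}\mu^{-1})\,\tau\psi+(\zeta^{-2}\mu+\zeta^2\mu^{-1})\,\tau^{-1}\psi,
\end{align*}
and likewise for $\psi'$. The two coefficients in the second line are different. Solving the system, we find that $\tau\psi/\psi=\tau\psi'/\psi'$.

The power series $\Phi'(\emptyset)/\Phi(\emptyset)=\psi'/\psi$ is therefore invariant under $\mu\mapsto\zeta^2\mu$. It equals $1$ at $\mu=\zeta^2$, so it equals $1$ at every $\mu=\zeta^{2n}$. By Lemma \ref{lift}, the colored brackets of the two knots agree at $\zeta$.
\end{proof}

\begin{cor}\label{allt}
Suppose that two knots have the same noncommutative A-ideal for every nonzero complex $t$. If one of them is small or satisfies {\rm(Z)}, then they have the same colored Kauffman brackets, and hence the same Jones polynomial.
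\end{cor}

Under a finiteness assumption on the skein module, the ideal for generic $t$ is enough.

\begin{theorem}\label{generic}
Let $F$ be a field of characteristic zero in which $t$ is not a root of unity, for example $F=\C(t)$. Let $K$ be a two-bridge knot or, more generally, a knot for which $K_F(M)$ is finitely generated over $F[x]$. If the noncommutative A-ideal of a knot $K'$ over $F$ contains that of $K$, then $\kappa_n(K')=\kappa_n(K)$ in $F$ for all $n$.
\end{theorem}

\begin{proof}
L\^e \cite{Le1} proved that the skein module of a two-bridge knot complement, with Laurent polynomial coefficients, is free of finite rank over the polynomials in the meridian. So we may assume that $N=K_F(M)$ is finitely generated over $F[x]$.

Let $P=\A_F\emptyset$. Then $N/P$ is finitely generated over $F[x]$, so $x$ has finitely many eigenvalues on it. Propositions \ref{filling} and \ref{pure} give
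\[
P=(P\cap J_FN)+F\emptyset=J_F\emptyset+F\emptyset .
\]
In other words $\A_F=J_F+I_F(K)+F\cdot1$. Now apply Lemmas \ref{ideals} and \ref{criterion}.
\end{proof}

The conjecture of \cite{GS2} remains open in two respects. Corollary \ref{allt} says nothing when both knots have closed essential surfaces in their complements and both violate (Z). The square knot is an example of a knot of this kind.

Also, Theorem \ref{main} uses the ideals at roots of unity, and we have not derived its conclusion from the ideal over $\C(t)$ alone. For generic $t$ the character variety need not control the recursion: for Whitehead doubles of torus knots, its classical limit has a factor that is absent from the A-polynomial \cite{LLS}. For small knots, Theorem \ref{generic} would close this gap if the following analogue of the finiteness conjecture in \cite{DKS} had an affirmative answer.

\medskip

\noindent{\bf Question.} {\em Is the skein module over $\C(t)$ of the complement of a small knot finitely generated over the polynomials in the meridian?}

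\end{document}
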